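\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{{\Omega_\delta}}
\newcommand{\Op}{{\Omega_\delta^+}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Sharp convergence rates for a nonlocal Stokes system\\ with volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the nonlocal Stokes system of Du and Shi approaches the Stokes system with no-slip boundary condition as the horizon $\delta$ tends to zero. The known rate is $O(\sqrt\delta)$, for the velocity in $H^1$ and the pressure in $L^2$, on $C^2$ domains with an $H^1$ force. We prove this rate on every Lipschitz domain with an $L^2$ force, and show that neither exponent can be improved in that generality. On $C^2$ domains the pressure and a local average of the velocity converge at first order in the same norms, and we identify the leading error. This error disappears for exactly one thickness of the constrained layer, given by a Milne problem. With that thickness, a $C^3$ boundary and an $H^1$ force, the homogeneous volume constraint gives order $2$ in the interior and order $3/2$ in $L^2$ up to the boundary.
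\end{abstract}

\noindent\textbf{Key words.} Nonlocal Stokes system, volume constraint, local limit, boundary layer, extrapolation length, Lipschitz domain

\smallskip
\noindent\textbf{AMS subject classifications.} 45A05, 45E10, 45M05, 76D07

\section{Introduction}

Nonlocal models replace derivatives by integrals over a neighborhood whose size $\delta$ is called the horizon. They serve as physical models, as in peridynamics \cite{Silling,Du19}, and as the continuum form of particle methods such as smoothed particle hydrodynamics (SPH) \cite{Monaghan,DT}. In the second role one needs to know their distance from the differential equation they approximate. On a bounded domain this distance depends on how the boundary condition is imposed.

We consider the Stokes system in a bounded domain $\Omega\subset\R^n$,
\begin{equation}\label{eq:stokes}
\Delta u-\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega,\qquad \int_\Omega p=0 .
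\end{equation}
Du and Shi \cite{DS} approximate it by means of the operators
\begin{equation}\label{eq:ops}
\begin{aligned}
\mathcal L_\delta u(x)&=\frac1{\delta^2}\int_\Omega K_\delta(x-y)\,(u(y)-u(x))\dd y,\\
\mathcal G_\delta p(x)&=\frac1{2\delta^2}\int_\Omega K_\delta(x-y)\,(y-x)\,p(y)\dd y,\\
\mathcal D_\delta u(x)&=\frac1{2\delta^2}\int_\Omega K_\delta(x-y)\,(y-x)\cdot u(y)\dd y,\\
\bar{\mathcal L}_\delta p(x)&=\int_\Omega \bar K_\delta(x-y)\,(p(y)-p(x))\dd y,
\end{aligned}
\end{equation}
whose kernels are supported in a ball of radius $2\delta$. The no-slip condition becomes a volume constraint in the sense of \cite{DGLZ}: the velocity $u_\delta$ vanishes in the layer of thickness $2\delta$ along $\p\Omega$. If $\Od$ denotes the rest of $\Omega$, the equations are
\[
\mathcal L_\delta u_\delta-\mathcal G_\delta p_\delta=\bar K_\delta*f\quad\text{in }\Od,\qquad
\mathcal D_\delta u_\delta-\bar{\mathcal L}_\delta p_\delta=0\quad\text{in }\Omega .
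\]
The main theorem of \cite{DS} states that, for a $C^2$ boundary,
\begin{equation}\label{eq:DS}
\|u-u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_{L^2(\Omega)}\le C\sqrt\delta\,\|f\|_{H^1(\Omega)} .
\end{equation}
We know of no later improvement of \eqref{eq:DS}.

Periodic nonlocal Stokes systems were studied in \cite{DT,LD20,ZDS}, and the relaxed system of \cite{ZDS} converges at second order. With boundaries, more is known for scalar diffusion. Han, Scott and Tian \cite{HST} recently proved order $1/2$ in the energy norm and order $1$ in $L^2$ on $C^{1,1}$ domains. Their orders rise to $3/2$ and $2$ when the prescribed exterior values reproduce the normal derivative of the local solution, which is not part of the data. Other second-order treatments extrapolate the solution \cite{LD22}, solve an auxiliary local problem \cite{DTY}, or add boundary integrals \cite{MS}.

We allow the constrained layer to have any thickness $\theta\delta$ with $0\le\theta\le2$, so that $\theta=2$ is the model of \cite{DS}. The orders of convergence are as follows. The number $\ell\in(0,2)$ depends only on the kernel.
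\begin{center}
\begin{tabular}{llllccc}
\hline
 & $\p\Omega$ & $f$ & $\theta$ & $u$ in $H^1(\Od)$ & $u$ in $L^2$ & $p$ in $L^2$\\
\hline
\cite{DS} & $C^2$ & $H^1$ & $2$ & $1/2$ & $1/2$ & $1/2$\\
Theorem \ref{thm:lip} & Lipschitz & $L^2$ & $2$ & $1/2$ & $1$ & $1/2$\\
Theorem \ref{thm:first} & $C^2$ & $L^2$ & any & $1/2$ & $1$ & $1$\\
Corollary \ref{cor:second} & $C^3$ & $H^1$ & $\ell$ & $1/2$ & $3/2$ & $3/2$\\
\hline
\end{tabular}
\end{center}
All the exponents in the last three rows are shown to be optimal, except the pressure exponent $3/2$, whose optimality we leave open. The exponent $1/2$ for the velocity is caused by a boundary layer, and one convolution with an explicit kernel $M_\delta$ removes it. Thus, for the unchanged model on a $C^2$ domain, \eqref{eq:DS} improves to
\[
\|u-M_\delta*u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_{L^2(\Omega)}\le C\delta\,\|f\|_{L^2(\Omega)} .
\]
In the setting of the last row we recover the periodic order: for every open $D\Subset\Omega$,
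\[
\|u-u_\delta\|_{H^1(D)}+\|p-p_\delta\|_{L^2(D)}\le C_D\,\delta^2\|f\|_{H^1(\Omega)} .
\]
This uses only the constraint $u_\delta=0$, with no information about $\nabla u$ on the boundary. We also prove convergence for all $f\in H^{-1}(\Omega)$, which settles the question of minimal regularity raised in \cite[Section 5]{DS}.

Several ideas come from earlier work. The half-line problem that defines $\ell$ is classical \cite{Spitzer}. Moving a boundary by the mean overshoot of a random walk is a known way to improve diffusion approximations of scalar problems \cite{Siegmund,BGK,GM}. Our stability proof adapts an argument of Verf\"urth \cite{Verfurth}. Layer estimates combined with duality are used in homogenization \cite{KLS,Suslina,Xu}, and duality with the local problem is applied to nonlocal diffusion in \cite{HST}. The interior estimate follows the pattern of \cite{NS}. The point specific to the Stokes system is that the leading boundary layer is tangential. It therefore produces no pressure at leading order, and a scalar profile suffices to describe it.

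Section \ref{sec:model} sets up the model and the basic estimates. Section \ref{sec:wp} proves well-posedness uniformly in $\delta$, Section \ref{sec:limit} contains the convergence theorems, and Section \ref{sec:disc} discusses them. The appendices treat the half-line problem, the local Stokes system and the examples.

\section{The nonlocal Stokes system, assumptions and estimates}\label{sec:model}

\subsection{Notation and assumptions}

We write $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and inner product of $L^2(D)$, and omit $D$ when $D=\R^n$. Forces and elements of $H_0^1(\Omega)$ are extended by zero. Let $d$ be the signed distance to $\p\Omega$, positive in $\Omega$. The positive constants $C,c$ depend only on $\Omega$ and the kernel, and $\delta$ is always small enough in terms of these.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(a)] $\Omega\subset\R^n$, $n\ge2$, is a bounded connected Lipschitz domain.
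\item[(b)] $R\in C^1[0,1]$ is nonnegative, positive on $[0,\frac12]$, and extended by zero to $(1,\infty)$.
\item[(c)] $\theta\in[0,2]$, and $\theta=2$ unless $\p\Omega$ is $C^2$.
\end{itemize}
\end{assumption}

Assumption \ref{ass} holds throughout. Condition (b) is that of \cite{DS}, and it allows a jump of $R$ at $1$. Put $\bar R(r)=\int_r^\infty R$ and
\[
K(z)=\alpha_nR(|z|^2/4),\qquad \bar K(z)=\alpha_n\bar R(|z|^2/4),\qquad w=\int K,\qquad A=K/w,
\]
where $\alpha_n$ is chosen so that $\int\bar K=1$. Then $\nabla\bar K=-\frac12zK$, and hence $\int z_iz_jK=2\delta_{ij}$. For any kernel $F$ let $F_\delta(z)=\delta^{-n}F(z/\delta)$. We abbreviate $Sv=\bar K_\delta*v$. The kernel used to average the velocity is
\begin{equation}\label{eq:M}
M(z)=\frac1{|\mathbb S^{n-1}|}\int_{|z|}^\infty t^{1-n}\int_{|y|>t}K(y)\dd y\dd t .
\end{equation}
It is nonnegative, supported in $\bar B_2$, and satisfies $|\nabla M|\le C|z|^{1-n}$. Computing the flux of $\nabla M$ through spheres gives $\Delta M=K-w\,\mathbf{\delta}_0$, where $\delta_0$ is the Dirac mass. So $\widehat M(\xi)=(w-\widehat K(\xi))/|\xi|^2$ and $\int M=1$.

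\subsection{The system with a constraint layer of variable thickness}

Let
\[
\Od=\{d>\theta\delta\},\qquad \Op=\{d>(\theta-2)\delta\}.
\]
Then $\Od\subset\Omega\subset\Op$, and $\Op$ contains every point that interacts with $\Od$. With the integrals in \eqref{eq:ops} taken over $\Op$, the system is
\begin{equation}\label{eq:nl}
\left\{
\begin{aligned}
\mathcal L_\delta u_\delta-\mathcal G_\delta p_\delta&=Sf&&\text{in }\Od,\\
\mathcal D_\delta u_\delta-\bar{\mathcal L}_\delta p_\delta&=0&&\text{in }\Op,\\
u_\delta&=0&&\text{outside }\Od,\qquad \textstyle\int_\Omega p_\delta=0 .
\end{aligned}\right.
\end{equation}
For $\theta=2$ we have $\Op=\Omega$, and \eqref{eq:nl} is the system of \cite{DS}.

Let $V$ be the space of $v\in L^2(\R^n)^n$ that vanish outside $\Od$. For $v\in V$ we have $Sv\in H_0^1(\Op)$ and $\mathcal D_\delta v=\dv Sv$. On $\Od$ we have $\mathcal L_\delta v=w\delta^{-2}(A_\delta*v-v)$ and $\mathcal G_\delta q=\nabla Sq$. The first equation of \eqref{eq:nl} can therefore be written
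\begin{equation}\label{eq:fix}
u_\delta=A_\delta*u_\delta-w^{-1}\delta^2(\nabla Sp_\delta+Sf)\quad\text{in }\Od .
\end{equation}
Define
\begin{align*}
a_\delta(u,v)&=\frac1{2\delta^2}\int_{\R^n}\int_{\R^n}K_\delta(x-y)\,(u(x)-u(y))\cdot(v(x)-v(y))\dd x\dd y,\\
c_\delta(p,q)&=\frac12\int_\Op\int_\Op\bar K_\delta(x-y)\,(p(x)-p(y))(q(x)-q(y))\dd x\dd y,\\
\B((u,p),(v,q))&=a_\delta(u,v)-(p,\dv Sv)_\Op-(q,\dv Su)_\Op-c_\delta(p,q).
\end{align*}
We set $\|v\|_\delta=a_\delta(v,v)^{1/2}$, also for scalar and tensor fields, and $\|(v,q)\|_\X=\|v\|_\delta+\|q\|_\Op$. On $V\times L^2(\Op)$ the form $\B$ is symmetric, and it does not change when a constant is added to either pressure. Let $\X$ be the subspace on which $\int_\Omega q=0$. Then \eqref{eq:nl} means that $(u_\delta,p_\delta)\in\X$ and
\begin{equation}\label{eq:weak}
\B((u_\delta,p_\delta),(v,q))=-(f,Sv)\qquad\text{for all }(v,q)\in V\times L^2(\Op).
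\end{equation}

\subsection{Related estimates}

\begin{lemma}\label{lem:fourier}
Let $F\in\{A,\bar K,M\}$ and $u,v\in L^2(\R^n)$. Then $\delta\|v\|_\delta\to0$ as $\delta\to0$, and
\begin{gather}
\|v\|_\delta\le C\min\{\|\nabla v\|,\ \delta^{-1}\|v\|\},\qquad c_\delta(v,v)\le C\delta^2\|v\|_\delta^2,\label{eq:F1}\\
\|\nabla F_\delta*v\|+\delta^{-1}\|F_\delta*v-v\|\le C\|v\|_\delta,\label{eq:F2}\\
\|F_\delta*v-v\|\le C\delta^2\|\nabla v\|_\delta,\qquad \delta^2\|\nabla^2Sv\|\le C\|v\|,\label{eq:F3}\\
|a_\delta(u,v)-(\nabla u,\nabla Sv)|\le C\min\big\{\delta\|\nabla u\|_\delta\|v\|_\delta,\ \delta^2\|\nabla^2u\|_\delta\|v\|_\delta,\ \delta^2\|\nabla^2u\|\|\nabla^2v\|\big\}.\label{eq:F4}
\end{gather}
Each bound is asserted when the derivatives in it belong to $L^2$.
\end{lemma}

\begin{proof}
Put $\sigma=\min(1,\delta|\xi|)$. The function $w-\widehat K(\xi)=\int K(z)(1-\cos\xi\cdot z)\dd z$ is positive for $\xi\ne0$, equals $|\xi|^2+O(|\xi|^4)$ near $0$, and tends to $w$ at infinity. Hence $\|v\|_\delta$ is comparable to $\delta^{-1}\|\sigma\widehat v\|$. Each $F$ is even and has mass one, compact support and bounded variation. So
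\[
|\widehat F(\delta\xi)-1|\le C\sigma^2,\qquad |\xi||\widehat F(\delta\xi)|\le C\sigma/\delta .
\]
Since $\nabla\bar K$ also has bounded variation, $|\xi|^2|\widehat{\bar K}(\delta\xi)|\le C\delta^{-2}$. The form in \eqref{eq:F4} has symbol $|\xi|^2(\widehat M-\widehat{\bar K})(\delta\xi)$, which is bounded by $C\sigma^2\min(|\xi|^2,|\xi|/\delta)$. All the claims now follow from Plancherel's theorem and dominated convergence. For $c_\delta$, first enlarge $\Op$ to $\R^n$.
\end{proof}

The boundary layer is governed by the marginals
\[
k(s)=\int_{\R^{n-1}}K(z',s)\dd z',\qquad m(s)=\int_{\R^{n-1}}M(z',s)\dd z' .
\]
They satisfy $m''=k-w\delta_0$, and both are bounded. The next lemma is proved in Appendix \ref{app:milne}.

\begin{lemma}\label{lem:milne}
There are $\ell\in(0,2)$, $\gamma>0$ and $\chi:\R\to\R$ such that
\[
\chi(s)=-s-\ell\quad(s\le0),\qquad k*\chi=w\chi\quad\text{and}\quad m*\chi=0\quad\text{on }(0,\infty).
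\]
On $(0,\infty)$ the function $\chi$ is $C^1$, is not constant, and satisfies $|\chi|+|\chi'|\le Ce^{-2\gamma s}$.
\end{lemma}

\begin{remark}
The function $s+\ell+\chi(s)$ vanishes for $s\le0$, solves the homogeneous nonlocal equation for $s>0$, and is asymptotic to $s+\ell$. The extrapolation length $\ell$ is the limiting mean overshoot of the random walk with step density $k/w$. It can be computed from the formula
\[
\ell=-\frac1\pi\int_0^\infty\log\frac{w-\widehat k(\xi)}{\xi^2}\,\frac{\mathrm d\xi}{\xi^2}
\]
of \cite{Siegmund}, which our proofs do not use.
\end{remark}

We measure concentration at the boundary with the weight
\[
W=e^{-\gamma|d|/\delta}.
\]
We shall often use that $W\ge c$ on $\{|d|\le10\delta\}$, and that $W(x)\le CW(y)$ for $|x-y|\le2\delta$. If $\p\Omega$ is $C^j$ with $j\ge2$, then $d$ is $C^j$ on a tube $\{|d|\le3t_0\}$. There $\nu=\nabla d$ extends the inward normal, and we can use the normal coordinates $x=x_0+t\nu(x_0)$, $x_0\in\p\Omega$.

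\begin{lemma}\label{lem:layer}
For $z\in H_0^1(\Omega)$ and $v\in V$,
\begin{equation}\label{eq:hardy}
\|Wz\|\le C\delta\|\nabla z\|,\qquad \|v\|+\delta^{-1}\|Wv\|\le C\|v\|_\delta .
\end{equation}
If $\p\Omega$ is $C^2$, then for $h\in H^1(\R^n)$ and $z\in H^2(\Omega)\cap H_0^1(\Omega)$,
\begin{equation}\label{eq:trace}
\|Wh\|\le C\sqrt\delta\,\|h\|_{H^1},\qquad \|Wz\|\le C\delta^{3/2}\|z\|_{H^2(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Hardy's inequality, since $W\le C\delta/d$ in $\Omega$. For the second, \eqref{eq:F2} reduces the claim to $\|Sv\|+\delta^{-1}\|WSv\|\le C\|\nabla Sv\|$. The bound on $\|Sv\|$ is Poincar\'e's inequality. If $\theta=2$, then $Sv\in H_0^1(\Omega)$ and the first bound applies. Otherwise, $Sv$ vanishes on $\{d\le-2\delta\}$ and $W\le C\delta/(d+2\delta)$ elsewhere. We then apply the one-dimensional Hardy inequality along the normals in the tube, and use $W\le C\delta$ outside it.

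For \eqref{eq:trace}, the $L^2$ norm of $h$ on $\{d=t\}$ is at most $C\|h\|_{H^1}$ for $|t|\le t_0$. Applying this to $\nabla z$ shows that the norm of $z$ on $\{d=t\}$ is at most $C|t|\|z\|_{H^2(\Omega)}$. Integrate the squares against $e^{-2\gamma|t|/\delta}$, and use $W\le C\delta^2$ for $|d|>t_0$.
\end{proof}

\section{Well-posedness of the nonlocal system}\label{sec:wp}

The following theorem extends the well-posedness result of \cite{DS} to Lipschitz domains, to all $\theta$, and to general right-hand sides.

\begin{theorem}\label{thm:wp}
For every bounded linear functional $\Lambda$ on $\X$ there is a unique $Z\in\X$ with $\B(Z,\cdot)=\Lambda$, and $\|Z\|_\X\le C\|\Lambda\|$. In particular \eqref{eq:nl} has a unique solution for $f\in L^2(\Omega)$. If $\theta=2$, the same holds for $f\in H^{-1}(\Omega)$, and
\begin{equation}\label{eq:apriori}
\|u_\delta\|_{H^1(\Od)}+\|p_\delta\|_\Omega\le C\|f\|_{H^{-1}(\Omega)} .
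\end{equation}
\end{theorem}

The proof rests on an inf-sup inequality.

\begin{lemma}\label{lem:infsup}
If $q\in L^2(\Op)$ and $\int_\Omega q=0$, then
\[
\|q\|_\Op\le C\sup_{0\ne v\in V}\frac{(q,\dv Sv)}{\|v\|_\delta}+Cc_\delta(q,q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $0\le\rho\in C_c^\infty(B_1)$ with $\rho(0)>0$. By the cone condition, $\int_\Op\rho_\delta(x-y)\dd y\ge c$ for $x\in\Op$. Let $\Phi(x,y)$ be $\rho_\delta(x-y)$ divided by this integral, and put $\bar q(x)=\int_\Op\Phi(x,y)q(y)\dd y$. Since $\bar K\ge c$ on $B_1$, we have $|\Phi|+\delta|\nabla_x\Phi|\le C\bar K_\delta(x-y)$. Also $\bar q(x)-q(x)$ and $\nabla\bar q(x)$ are the integrals of $q(y)-q(x)$ against $\Phi$ and $\nabla_x\Phi$. Hence
\begin{equation}\label{eq:split}
\|q-\bar q\|_\Op+\delta\|\nabla\bar q\|_\Op\le Cc_\delta(q,q)^{1/2}.
\end{equation}
By (S1) in Appendix \ref{app:local} there is $z\in H_0^1(\Omega)$ with $\dv z=q$ in $\Omega$ and $\|\nabla z\|\le C\|q\|_\Omega$. Let $v=\one_\Od z$ and $z'=z-Sv\in H_0^1(\Op)$. By \eqref{eq:hardy}, $\|z-v\|\le C\delta\|q\|_\Omega$. Then \eqref{eq:F1} and \eqref{eq:F2} give
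\[
\|v\|_\delta+\|\nabla z'\|+\delta^{-1}\|z'\|\le C\|q\|_\Omega .
\]
The identity
\[
\|q\|_\Omega^2=(q,\dv Sv)+(q-\bar q,\dv z')_\Op-(\nabla\bar q,z')_\Op
\]
and \eqref{eq:split} now give the required bound for $\|q\|_\Omega$. If $\theta<2$, compare $\bar q(x)$ with $\bar q(x+2\delta\nu(x))$ for $x\in\Op\setminus\Omega$. This gives $\|\bar q\|_{\Op\setminus\Omega}\le C\|\bar q\|_\Omega+C\delta\|\nabla\bar q\|_\Op$, and \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
By Lemmas \ref{lem:fourier} and \ref{lem:layer}, $\X$ is complete and $\B$ is bounded on it. Let $Z=(z,r)\in\X$ and $\Lambda=\B(Z,\cdot)$. Testing with $(z,-r)$ gives
\[
\|z\|_\delta^2+c_\delta(r,r)\le\|\Lambda\|\|Z\|_\X .
\]
Testing with $(v,0)$ gives $|(r,\dv Sv)|\le(\|z\|_\delta+\|\Lambda\|)\|v\|_\delta$. By Lemma \ref{lem:infsup}, $\|Z\|_\X\le C\|\Lambda\|+C\|\Lambda\|^{1/2}\|Z\|_\X^{1/2}$, so $\|Z\|_\X\le C\|\Lambda\|$. The map $Z\mapsto\B(Z,\cdot)$ is thus bounded below. It is symmetric, hence onto.

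For $\theta=2$, write $f=\dv F$ with $\|F\|_\Omega\le C\|f\|_{H^{-1}(\Omega)}$ and extend $F$ by zero. Then $Sf=\dv SF$ in $\Od$, and \eqref{eq:F2} gives $\|(u_\delta,p_\delta)\|_\X\le C\|F\|$. Differentiating \eqref{eq:fix} and using \eqref{eq:F2} and \eqref{eq:F3} gives \eqref{eq:apriori}.
\end{proof}

\section{Vanishing nonlocality}\label{sec:limit}

From now on $(u,p)$ solves \eqref{eq:stokes} and $(u_\delta,p_\delta)$ solves \eqref{eq:nl}. We fix a smooth cutoff $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $\{d\le3\delta\}$, $\zeta=1$ on $\{d\ge5\delta\}$, and $|\nabla^j\zeta|\le C\delta^{-j}$ for $j=1,2$.

\subsection{Lipschitz domains}

We begin with a consistency estimate for the problem
\begin{equation}\label{eq:dual}
\Delta z-\nabla q=h,\quad\dv z=\eta\quad\text{in }\Omega,\qquad z\in H_0^1(\Omega),\qquad\int_\Omega q=0 .
\end{equation}
Here $h\in L^2(\Omega)$, and either $\eta=0$, or $\p\Omega$ is $C^2$ and $\eta\in H^1(\Omega)$ has mean zero. We extend $h$ and $\eta$ by zero and put $N=\|h\|+\|\eta\|_{H^1(\Omega)}$. Lemma \ref{lem:local} shows that $\tilde Z=(\tilde z,\tilde q)=(\zeta z,\zeta q)$ satisfies
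\begin{equation}\label{eq:cut}
\delta^{-1}\|z-\tilde z\|+\|\nabla(z-\tilde z)\|+\|q-\tilde q\|_\Omega+\delta\|\nabla^2\tilde z\|+\delta\|\nabla\tilde q\|\le C\sqrt\delta\,N .
\end{equation}

\begin{lemma}\label{lem:crude}
For all $Y=(v,r)\in V\times L^2(\Op)$,
\[
|\B(\tilde Z,Y)+(h,Sv)+(\eta,r)_\Omega|\le C\sqrt\delta\,N\|Y\|_\X .
\]
\end{lemma}

\begin{proof}
Let $\varrho=\Delta\tilde z-\nabla\tilde q-h$. It is supported in $\{0\le d\le5\delta\}$, and $\|\varrho\|\le C\delta^{-1/2}N$ by \eqref{eq:cut}. After an integration by parts, the expression to be estimated equals
\begin{equation}\label{eq:four}
\big[a_\delta(\tilde z,v)-(\nabla\tilde z,\nabla Sv)\big]-(\varrho,Sv)-(r,S\dv\tilde z-\eta)_\Op-c_\delta(\tilde q,r).
\end{equation}
The first term is at most $C\delta\|\nabla^2\tilde z\|\|v\|_\delta$, by \eqref{eq:F4} and \eqref{eq:F1}. The second is at most $C\|\varrho\|\|Wv\|\le C\delta\|\varrho\|\|v\|_\delta$. The last is at most $C\delta\|\nabla\tilde q\|\|r\|_\Op$. For the third, $\dv\tilde z=\zeta\eta+z\cdot\nabla\zeta$, so
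\[
\|S\dv\tilde z-\eta\|\le\|z\cdot\nabla\zeta\|+C\delta\|\nabla(\zeta\eta)\|+\|(1-\zeta)\eta\|\le C\sqrt\delta\,N
\]
by Lemma \ref{lem:local} and \eqref{eq:strip}. Now use \eqref{eq:cut}.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $\Omega$ be Lipschitz and $\theta=2$. If $f\in L^2(\Omega)$, then
\[
\|u-u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_\Omega\le C\sqrt\delta\,\|f\|,\qquad \|u-u_\delta\|_\Omega\le C\delta\|f\| .
\]
If only $f\in H^{-1}(\Omega)$, then $\|u-u_\delta\|_{H^1(\Od)}+\|p-p_\delta\|_\Omega\to0$.
\end{theorem}

\begin{proof}
Let $\tilde U=(\tilde u,\tilde p)=(\zeta u,\zeta p)$ and $E=(e,\varpi)=(u_\delta-\tilde u,p_\delta-\tilde p)$. By \eqref{eq:weak} and Lemma \ref{lem:crude}, $|\B(E,Y)|\le C\sqrt\delta\|f\|\|Y\|_\X$. By \eqref{eq:cut}, the mean of $\varpi$ is at most $C\sqrt\delta\|f\|$ in size. Theorem \ref{thm:wp} gives
\begin{equation}\label{eq:Elip}
\|E\|_\X\le C\sqrt\delta\,\|f\| .
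\end{equation}
By \eqref{eq:fix}, on $\Od$,
\[
u_\delta-\tilde u=A_\delta*e+(A_\delta*\tilde u-\tilde u)-w^{-1}\delta^2(\nabla S\varpi+S\nabla\tilde p+Sf).
\]
Lemma \ref{lem:fourier} bounds the gradient of the right side by $C\|E\|_\X+C\delta(\|\nabla^2\tilde u\|+\|\nabla\tilde p\|+\|f\|)$. With \eqref{eq:cut} and \eqref{eq:hardy}, this proves the first estimate.

For the second, take $h\in L^2(\Omega)$ and $\eta=0$ in \eqref{eq:dual}. Lemma \ref{lem:crude} and \eqref{eq:Elip} give
\[
|\B(\tilde Z,E)+(h,Se)|\le C\delta\|f\|\|h\| .
\]
On the other hand $-\B(E,\tilde Z)=\B(\tilde U,\tilde Z)+(f,S\tilde z)$ is the expression \eqref{eq:four}, formed for $(u,p)$ and evaluated at $Y=\tilde Z$. Its four terms are bounded by constant multiples of
\[
\delta^2\|\nabla^2\tilde u\|\|\nabla^2\tilde z\|,\quad \delta^{-1/2}\|f\|\|\tilde z\|_{\{d<7\delta\}},\quad \|u\cdot\nabla\zeta\|\|\tilde q\|_{\{d<7\delta\}},\quad \delta^2\|\nabla\tilde p\|\|\nabla\tilde q\| .
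\]
Each is at most $C\delta\|f\|\|h\|$, by \eqref{eq:cut} and Lemma \ref{lem:local}. Hence $\|Se\|_\Omega\le C\delta\|f\|$. Since $\|e-Se\|+\|u-\tilde u\|\le C\delta^{3/2}\|f\|$, the second estimate follows.

The last statement follows from the first, from \eqref{eq:apriori} and its local counterpart, and from the density of $L^2(\Omega)$ in $H^{-1}(\Omega)$.
\end{proof}

\subsection{The first-order expansion}\label{sec:first}

Let $\p\Omega$ be $C^2$ and $f\in L^2(\Omega)$, so that $(u,p)\in H^2\times H^1$ by (S2). Since $u=0$ on $\p\Omega$, we have $\nu\cdot\p_\nu u=\dv u=0$ there. Thus $\p_\nu u$ is tangential, and there is a unique $(u_1,p_1)\in H^1(\Omega)\times L^2(\Omega)$ with
\begin{equation}\label{eq:u1}
\Delta u_1-\nabla p_1=0,\quad\dv u_1=0\quad\text{in }\Omega,\qquad u_1=\p_\nu u\quad\text{on }\p\Omega,\qquad\int_\Omega p_1=0 .
\end{equation}
In the rest of this section, $u,p,u_1,p_1$ are extended to $\R^n$ by Stein's extension operator. Let $\psi$ be a smooth function equal to $1$ on $[-t_0,t_0]$ and supported in $[-2t_0,2t_0]$. Put
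\[
g=\psi(d)\,(I-\nu\otimes\nu)\,(\nu\cdot\nabla)u .
\]
Then $g\in H^1(\R^n)$, $g\cdot\nu=0$, and $g=\p_\nu u$ on $\p\Omega$. The outer approximation and the boundary layer are
\begin{equation}\label{eq:ansatz}
u^*=u+\beta\delta u_1,\qquad p^*=p+\beta\delta p_1,\qquad b=\delta\,\chi(d/\delta-\theta)\,g,\qquad\text{where }\beta=\ell-\theta .
\end{equation}
Note that $|\chi(d/\delta-\theta)|\le CW^2$ on $\{d>-4\delta\}$. We collect the derivatives that enter the error in one field,
\[
H=(\nabla^2u,\nabla p,\nabla u_1,p_1,\nabla g,g),\qquad\|H\|\le C\|f\| .
\]
The first lemma compares the curved boundary with a flat one.

\begin{lemma}\label{lem:flat}
We have
\begin{align}
\|W^{-1}(A_\delta*b-b)\|_\Od+\|W^{-1}M_\delta*b\|_\Od&\le C\delta^2\|WH\|,\label{eq:flat1}\\
\|\nabla A_\delta*b-\chi'(d/\delta-\theta)\,g\otimes\nu\|_\Od+\|\nabla M_\delta*b\|_\Od&\le C\delta\|g\|_{H^1}.\label{eq:flat2}
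\end{align}
\end{lemma}

\begin{proof}
Let $\mu$ be a finite signed measure on $\bar B_2$. Suppose that, for some $\kappa\in(0,1]$, every slab of width $\epsilon$ has $|\mu|$-measure at most $C\epsilon^\kappa$. For $x\in\Od$ and $|z|\le2$ put
\[
s=d(x)/\delta-\theta>0,\qquad s_1=d(x-\delta z)/\delta-\theta,\qquad s_2=s-\nu(x)\cdot z,
\]
where $s_2$ is needed only on the support of $g$. Consider
\begin{align*}
I_\mu(x)&=\int b(x-\delta z)\dd\mu(z)-\delta g(x)\int\chi(s_2)\dd\mu(z)\\
&=\delta\int\chi(s_1)\big(g(x-\delta z)-g(x)\big)\dd\mu(z)+\delta g(x)\int\big(\chi(s_1)-\chi(s_2)\big)\dd\mu(z).
\end{align*}
In the first integral of the last line, $|\chi(s_1)|\le CW(x)^2$ and $\|W(g(\cdot-\delta z)-g)\|\le C\delta\|W\nabla g\|$. In the second, $s_1,s_2\ge s-2$, and $|s_1-s_2|\le C\delta$ because $d$ is $C^2$. If $s_1$ and $s_2$ lie on the same side of $0$, then $|\chi(s_1)-\chi(s_2)|\le C\delta W(x)^2$. Otherwise $|s_2|\le C\delta$. This forces $W(x)\ge c$ and confines $z$ to a slab of width $C\delta$. Therefore
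\begin{equation}\label{eq:Imu}
\|W^{-1}I_\mu\|_\Od\le C\delta^2\|W\nabla g\|+C\delta^{1+\kappa}\|Wg\| .
\end{equation}

For $\mu=A\dd z$ and $\mu=M\dd z$ we may take $\kappa=1$, since $k$ and $m$ are bounded. By Lemma \ref{lem:milne}, $\int\chi(s_2)\dd\mu$ equals $\chi(s)$ and $0$, respectively. This proves \eqref{eq:flat1}.

For $\mu=\p_jA$ and $\mu=\p_jM$ we may take $\kappa=\frac12$. Indeed, a slab of width $\epsilon$ contains at most a fraction $C(\epsilon/r)^{1/2}$ of a sphere of radius $r$. The measure $\p_jA$ is a bounded function plus a bounded density on $\p B_2$, and $|\nabla M|\le C|z|^{1-n}$. Differentiating the identities of Lemma \ref{lem:milne} shows that $\int\chi(s_2)\dd\mu$ now equals $\nu_j\chi'(s)$ and $0$, respectively. Finally $\p_jF_\delta*b(x)=\delta^{-1}\int b(x-\delta z)\dd(\p_jF)(z)$, so \eqref{eq:flat2} follows from \eqref{eq:Imu} and \eqref{eq:trace}.
\end{proof}

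To satisfy the volume constraint we truncate the approximation. Put
\[
u^a=\one_\Od(u^*+b),\qquad\tau=\one_{\{-4\delta<d\le\theta\delta\}}(u^*+b),\qquad E=(e,\varpi)=(u_\delta-u^a,\ p_\delta-p^*).
\]
Then $E\in\X$. Also $u^a=u^*+b-\tau$ on $\{d>-4\delta\}$, a set that contains every point interacting with $\Op$.

\begin{lemma}\label{lem:res}
We have $\|\tau\|\le C\delta^2\|WH\|$, and for all $Y=(v,q)\in V\times L^2(\Op)$,
\begin{equation}\label{eq:res}
|\B(E,Y)|\le C\|WH\|\big(\|Wv\|+\delta\|Wq\|_\Op\big)+C\delta^2\|H\|_\delta\|Y\|_\X .
\end{equation}
Consequently
\begin{equation}\label{eq:E}
\|E\|_\X\le C\delta\big(\|WH\|+\delta\|H\|_\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
For $d\le\theta\delta$ we have $b=-(d+\beta\delta)g$, so
\[
u^*+b=(u-dg)+\beta\delta(u_1-g).
\]
On $\p\Omega$ we have $u=0$ and $\p_\nu u=u_1=g$. Taylor's formula along the normal through $x_0\in\p\Omega$ therefore gives
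\[
|\tau(x_0+t\nu)|\le C\delta\int_{-4\delta}^{4\delta}|H(x_0+t'\nu)|\dd t' .
\]
Squaring and integrating proves the bound on $\tau$.

By \eqref{eq:weak}, $-\B(E,Y)=T_1+\dots+T_5$, where
\begin{align*}
T_1&=a_\delta(u^*,v)-(\nabla u^*,\nabla Sv), & T_4&=-(q,\dv Su^a)_\Op,\\
T_2&=(\nabla u^*,\nabla Sv)-(p^*,\dv Sv)+(f,Sv), & T_5&=-c_\delta(p^*,q),\\
T_3&=-w\delta^{-2}\big(A_\delta*(b-\tau)-(b-\tau),v\big).
\end{align*}
Use the second bound of \eqref{eq:F4} for $u$ and the first for $u_1$. This gives $|T_1|\le C\delta^2\|H\|_\delta\|v\|_\delta$.

In $T_2$, the terms involving $u,p,f$ add up to $-(\Delta u-\nabla p,Sv)_{\Op\setminus\Omega}$, which is at most $C\|WH\|\|Wv\|$. In the terms involving $u_1,p_1$, we may replace $Sv$ by $(1-\zeta)Sv$, because $\zeta Sv$ is a test function for \eqref{eq:u1}. The gradient of $(1-\zeta)Sv$ is supported in $\{|d|\le5\delta\}$ and has norm at most $C\delta^{-1}\|Wv\|$. These terms carry the factor $\beta\delta$, so $|T_2|\le C\|WH\|\|Wv\|$.

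By \eqref{eq:flat1} and the bound on $\tau$, also $|T_3|\le C\|WH\|\|Wv\|$.

For $T_4$, write $\dv Su^a=S\dv u^*+S\dv b-\dv S\tau$ on $\Op$. The function $\dv u^*$ vanishes in $\Omega$. Since $\dv u\in H^1(\R^n)$, integration along normals gives $\|\dv u^*\|_{\{-4\delta<d<0\}}\le C\delta\|WH\|$. Since $g\cdot\nabla d=0$, approximating $\chi$ by smooth functions gives
\begin{equation}\label{eq:divb}
\dv b=\delta\,\chi(d/\delta-\theta)\dv g
\end{equation}
in the sense of distributions. So $|\dv b|\le C\delta W^2|H|$ on $\{d>-4\delta\}$. Finally, $\dv S\tau$ is supported in $\{|d|\le6\delta\}$ and has norm at most $C\delta^{-1}\|\tau\|$. Hence $|T_4|\le C\delta\|WH\|\|Wq\|_\Op$.

For the last term, $T_5=(\bar{\mathcal L}_\delta p^*,q)_\Op$ and
\[
\bar{\mathcal L}_\delta p^*(x)=(Sp^*-p^*)(x)-\int_{\R^n\setminus\Op}\bar K_\delta(x-y)\,(p^*(y)-p^*(x))\dd y .
\]
By \eqref{eq:F3} for $p$ and \eqref{eq:F2} for $p_1$, we have $\|Sp^*-p^*\|\le C\delta^2\|H\|_\delta$. The integral vanishes for $x\in\Od$. On $\Op\setminus\Od$ its norm is at most $C\delta(\|W\nabla p\|+\|Wp_1\|)$. This completes the proof of \eqref{eq:res}. Estimate \eqref{eq:E} follows from \eqref{eq:hardy} and Theorem \ref{thm:wp}.
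\end{proof}

\begin{theorem}\label{thm:first}
Let $\p\Omega$ be $C^2$, $f\in L^2(\Omega)$ and $\theta\in[0,2]$. Then
\begin{gather}
\|u-u_\delta\|_\Omega+\|p-p_\delta\|_\Omega+\|u-M_\delta*u_\delta\|_{H^1(\Od)}\le C\delta\|f\|,\label{eq:main1}\\
\|\nabla(u_\delta-u)-\chi'(d/\delta-\theta)\,g\otimes\nu\|_\Od\le C\delta\|f\| .\label{eq:main2}
\end{gather}
Moreover, as $\delta\to0$,
\begin{gather}
\delta^{-1}(u_\delta-u,\ p_\delta-p)\to(\ell-\theta)\,(u_1,p_1)\quad\text{in }L^2(\Omega),\label{eq:main3}\\
\delta^{-1/2}\|u-u_\delta\|_{H^1(\Od)}\to\|\chi'\|_{L^2(0,\infty)}\|\p_\nu u\|_{L^2(\p\Omega)} .\label{eq:main4}
\end{gather}
\end{theorem}

\begin{proof}
The bracket in \eqref{eq:E} is at most $C\|f\|$. It tends to zero, by dominated convergence and Lemma \ref{lem:fourier}. So $\|E\|_\X$ is both at most $C\delta\|f\|$ and $o(\delta)$. By \eqref{eq:trace}, $\|b\|_{\{d>-4\delta\}}\le C\delta^{3/2}\|f\|$. In $\Omega$ we have
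\[
u_\delta-u=\beta\delta u_1+e+b-\tau,\qquad p_\delta-p=\beta\delta p_1+\varpi .
\]
This proves \eqref{eq:main3} and the first two bounds in \eqref{eq:main1}. On $\Od$,
\[
M_\delta*u_\delta-u=M_\delta*(\beta\delta u_1+e+b-\tau)+(M_\delta*u-u).
\]
The term with $b$ is controlled by Lemma \ref{lem:flat}. By Lemma \ref{lem:fourier}, the $H^1$ norms of the others are at most
\[
C\big(\delta\|u_1\|_{H^1}+\|e\|_\delta+\delta^{-1}\|\tau\|+\delta\|u\|_{H^2}\big)\le C\delta\|f\| .
\]
This proves \eqref{eq:main1}.

By \eqref{eq:fix}, on $\Od$,
\begin{equation}\label{eq:fix2}
u_\delta-u^*=A_\delta*(e+b-\tau)+(A_\delta*u^*-u^*)-w^{-1}\delta^2(\nabla S\varpi+\nabla Sp^*+Sf).
\end{equation}
The gradient of $A_\delta*b$ is described by \eqref{eq:flat2}. By Lemma \ref{lem:fourier}, the gradients of the other terms, and of $u^*-u$, have norm at most
\[
C\big(\|E\|_\X+\delta^{-1}\|\tau\|+\delta\|H\|+\delta\|f\|\big)\le C\delta\|f\| .
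\]
This proves \eqref{eq:main2}. Finally, the coarea formula gives
\[
\delta^{-1}\|\chi'(d/\delta-\theta)g\|_\Od^2=\int_0^\infty|\chi'(s)|^2\int_{\{d=(s+\theta)\delta\}}|g|^2\dd\mathcal H^{n-1}\dd s .
\]
The inner integral is bounded and tends to $\|\p_\nu u\|_{L^2(\p\Omega)}^2$. So \eqref{eq:main4} follows from \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\subsection{Second-order convergence}

With one more derivative, the expansion \eqref{eq:ansatz} is accurate to second order.

\begin{theorem}\label{thm:second}
Let $\p\Omega$ be $C^3$, $f\in H^1(\Omega)$ and $\theta\in[0,2]$. Then
\begin{equation}\label{eq:sec1}
\|u_\delta-u^*-b\|_\Omega+\|M_\delta*u_\delta-u^*\|_\Od+\sqrt\delta\,\|p_\delta-p^*\|_\Omega\le C\delta^2\|f\|_{H^1(\Omega)} .
\end{equation}
For every open $D\Subset\Omega$, and $\delta$ small enough in terms of $D$,
\begin{equation}\label{eq:sec2}
\|u_\delta-u^*\|_{H^1(D)}+\|p_\delta-p^*\|_D\le C_D\,\delta^2\|f\|_{H^1(\Omega)} .
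\end{equation}
\end{theorem}

\begin{proof}
By linearity we may assume $\|f\|_{H^1(\Omega)}=1$. By (S2), $(u,p)\in H^3\times H^2$. Hence $g\in H^2$ and $(u_1,p_1)\in H^2\times H^1$, and $\|H\|_{H^1}\le C$. Now \eqref{eq:F1}, \eqref{eq:trace} and \eqref{eq:E} give
\begin{equation}\label{eq:E32}
\|H\|_\delta\le C,\qquad\|WH\|\le C\sqrt\delta,\qquad\|E\|_\X\le C\delta^{3/2}.
\end{equation}
This proves the pressure bound in \eqref{eq:sec1}.

\emph{Step 1: duality.} Let $(z,q)$ solve \eqref{eq:dual}. By (S2) and \eqref{eq:trace},
\[
\|W\tilde z\|+\delta\|W\tilde q\|\le C\delta^{3/2}N,
\]
and $\|\tilde Z\|_\X\le CN$ by \eqref{eq:cut}. So \eqref{eq:res} gives $|\B(E,\tilde Z)|\le C\delta^2N$. Lemma \ref{lem:crude} with $Y=E$ then gives
\[
|(h,Se)+(\eta,\varpi)_\Omega|\le C\delta^2N .
\]
Recall that $\|e-Se\|\le C\delta\|e\|_\delta$, that $e$ vanishes outside $\Omega$, and that $\int_\Omega\varpi=0$. We conclude that
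\begin{equation}\label{eq:weaknorm}
\|e\|\le C\delta^2,\qquad|(\varpi,\eta)_\Omega|\le C\delta^2\|\eta\|_{H^1(\Omega)}\quad\text{for all }\eta\in H^1(\Omega).
\end{equation}
We have $u_\delta-u^*-b=e-\tau$ in $\Omega$, and
\[
M_\delta*u_\delta-u^*=M_\delta*(e+b-\tau)+(M_\delta*u^*-u^*)\quad\text{in }\Od .
\]
So \eqref{eq:sec1} follows from \eqref{eq:weaknorm}, \eqref{eq:flat1}, \eqref{eq:F3} and the bound on $\tau$.

\emph{Step 2: localization.} Let $\varphi\in C_c^\infty(\Omega)$ equal $1$ near $\bar D$. Constants may now depend on $\varphi$. For $Y=(v,q)\in\X$, expanding the forms gives
\[
\B(\varphi E,Y)-\B(E,\varphi Y)=J_1-J_2+(\varpi,Tv)-(q,Te),
\]
where
\begin{align*}
J_1&=\delta^{-2}\iint K_\delta(x-y)\,(\varphi(x)-\varphi(y))\,e(y)\cdot v(x)\dd x\dd y,\\
J_2&=\int_\Op\int_\Op\bar K_\delta(x-y)\,(\varphi(x)-\varphi(y))\,\varpi(y)\,q(x)\dd x\dd y,\\
Tv(x)&=\int(\varphi(y)-\varphi(x))\,\nabla\bar K_\delta(x-y)\cdot v(y)\dd y .
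\end{align*}
In $J_1$ write $v(x)=(v(x)-v(y))+v(y)$. Using $|\varphi(x)-\varphi(y)|\le C\delta$ for the first part and $|K_\delta*\varphi-w\varphi|\le C\delta^2$ for the second, we get $|J_1|\le C\|e\|\|v\|_\delta$. Directly, $|J_2|\le C\delta\|\varpi\|_\Op\|q\|_\Op$ and $\|Te\|\le C\|e\|$.

Since $|\nabla\bar K_\delta|\le K_\delta/\delta$, we have $\|Tv-v\cdot\nabla S\varphi\|\le C\delta\|v\|_\delta$. By \eqref{eq:F2}, the same bound holds for $Tv-\eta$ with $\eta=Sv\cdot\nabla S\varphi$. This $\eta$ is supported in $\Omega$ and satisfies $\|\eta\|_{H^1}\le C\|v\|_\delta$. So \eqref{eq:E32} and \eqref{eq:weaknorm} give $|(\varpi,Tv)|\le C\delta^2\|v\|_\delta$.

Finally, $W\le C\delta^2$ on the support of $\varphi$, and $\|\varphi Y\|_\X\le C\|Y\|_\X$. Hence \eqref{eq:res} gives $|\B(E,\varphi Y)|\le C\delta^2\|Y\|_\X$. Altogether $|\B(\varphi E,Y)|\le C\delta^2\|Y\|_\X$. The mean of $\varphi\varpi$ over $\Omega$ is $O(\delta^2)$ by \eqref{eq:weaknorm}. Theorem \ref{thm:wp} therefore gives
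\[
\|\varphi e\|_\delta+\|\varphi\varpi\|\le C\delta^2 .
\]

\emph{Step 3: the gradient.} On $D$ we may replace $e,b,\tau,\varpi,f$ in \eqref{eq:fix2} by $\varphi e,\varphi b,0,\varphi\varpi,\varphi f$. Lemma \ref{lem:fourier} then gives
\[
\|\nabla(u_\delta-u^*)\|_D\le C\big(\|\varphi e\|_\delta+\|\varphi\varpi\|+\delta^{-1}\|\varphi b\|\big)+C\delta^2\big(\|\nabla^2u^*\|_\delta+\|\nabla p^*\|_\delta+\|\nabla(\varphi f)\|\big).
\]
Here $\varphi b$ is exponentially small, and the last bracket is bounded by \eqref{eq:F1}. Together with \eqref{eq:sec1}, this proves \eqref{eq:sec2}.
\end{proof}

\begin{corollary}\label{cor:second}
Let $\p\Omega$ be $C^3$, $f\in H^1(\Omega)$ and $\theta=\ell$. Then
\begin{gather*}
\|u-u_\delta\|_\Omega+\|p-p_\delta\|_\Omega\le C\delta^{3/2}\|f\|_{H^1(\Omega)},\qquad\|u-M_\delta*u_\delta\|_\Od\le C\delta^2\|f\|_{H^1(\Omega)},\\
\|u-u_\delta\|_{H^1(D)}+\|p-p_\delta\|_D\le C_D\,\delta^2\|f\|_{H^1(\Omega)}\qquad(D\Subset\Omega),
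\end{gather*}
and
\begin{equation}\label{eq:lim32}
\delta^{-3/2}\|u-u_\delta\|_\Omega\to\|\chi\|_{L^2(-\ell,\infty)}\|\p_\nu u\|_{L^2(\p\Omega)} .
\end{equation}
\end{corollary}

\begin{proof}
Here $(u^*,p^*)=(u,p)$ and $\|b\|_\Omega\le C\delta^{3/2}\|f\|$, so the estimates follow from Theorem \ref{thm:second}. The coarea formula, used as for \eqref{eq:main4}, shows that $\delta^{-3/2}\|b\|_\Omega$ tends to the right side of \eqref{eq:lim32}.
\end{proof}

\subsection{Optimality}

Suppose that $\p_\nu u\not\equiv0$ on $\p\Omega$. Then $u_1\ne0$, and the limits \eqref{eq:main4} and \eqref{eq:lim32} are positive. So all the velocity exponents in the table of the introduction are attained. By \eqref{eq:main3}, $\theta=\ell$ is the only thickness for which the $L^2$ error is $o(\delta)$. The next proposition, proved in Appendix \ref{app:ex}, covers the pressure and the interior rate.

\begin{proposition}\label{prop:sharp}
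\begin{itemize}
\item[(a)] On every $C^2$ domain, the forces with $p_1=0$ form a proper closed subspace of $L^2(\Omega)^n$. For all other forces and $\theta\ne\ell$, $\delta^{-1}\|p-p_\delta\|_\Omega$ has a positive limit.
\item[(b)] For every $\kappa>\frac12$ there are a plane Lipschitz domain and a smooth $f$ such that, with $\theta=2$, $\delta^{-\kappa}\|p-p_\delta\|_\Omega\to\infty$.
\item[(c)] In Corollary \ref{cor:second}, if $\dv f\not\equiv0$ in $D$, then $\liminf_{\delta\to0}\delta^{-2}\|u-u_\delta\|_D>0$.
\end{itemize}
\end{proposition}

\section{Discussion and conclusion}\label{sec:disc}

On a smooth domain the volume constraint has two effects. It creates a tangential boundary layer of width and amplitude $O(\delta)$, which accounts for the half order in $H^1$. By \eqref{eq:divb} this layer is nearly divergence free, so the pressure does not share that loss. The constraint also places the effective wall at depth $(\theta-\ell)\delta$, which accounts for the first-order error. Averaging with $M_\delta$ removes the first effect, and the choice $\theta=\ell$ removes the second. If one prefers to keep $\theta=2$, then \eqref{eq:sec2} shows that $2(u_\delta,p_\delta)-(u_{2\delta},p_{2\delta})$ is second-order accurate in the interior.

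We have not decided whether the global pressure rate $3/2$ in Corollary \ref{cor:second} is optimal. Formally, the next term of the expansion contains a pressure layer of amplitude $\delta$, coupled to a normal velocity of amplitude $\delta^2$. We therefore expect $3/2$ to be exact, but we have no proof that this layer is nonzero for every kernel. It would also be useful to know how accurately a particle discretization must locate the layer $\{d\le\ell\delta\}$ to retain second order.

\appendix

\section{The half-line problem}\label{app:milne}

\begin{proof}[Proof of Lemma \ref{lem:milne}]
Start from $\phi_0(s)=\max(-s,0)$. Define $\phi_{j+1}=-s$ on $(-\infty,0]$ and $\phi_{j+1}=k*\phi_j/w$ on $(0,\infty)$. The sequence increases, and $0\le\phi_j\le2$ on $[-2,\infty)$. Its limit $\phi$ satisfies $k*\phi=w\phi$ on $(0,\infty)$, and is therefore continuous there. Put $\phi_+=\one_{(0,\infty)}\phi$. Then $h=k*\phi_+-w\phi_+$ is bounded and supported in $[-2,2]$.

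The entire function $L=w-\widehat k$ equals $\xi^2+O(\xi^4)$ near $0$ and is positive for real $\xi\ne0$. It tends to $w$ as $|\operatorname{Re}\xi|\to\infty$, uniformly in horizontal strips. So for some $\gamma>0$ it has no zero other than $0$ in $|\operatorname{Im}\xi|\le3\gamma$. In this strip
\[
\frac1L-\frac1{\xi^2}-\frac1w=\frac{\widehat k}{wL}-\frac1{\xi^2}
\]
is holomorphic, with bounded $L^2$ norms on horizontal lines. By the Paley--Wiener theorem it is the Fourier transform of a function $G_0$ with $e^{2\gamma|s|}G_0\in L^2(\R)$. Then $G=\frac12|s|-w^{-1}\delta_0-G_0$ satisfies $k*G-wG=\delta_0$.

The Fourier transform of the tempered distribution $\phi_+-G*h$ is annihilated by $L$. It is thus supported at $0$, and $\phi_+-G*h$ is a polynomial. For $s>2$, $G*h$ is an affine function plus $O(e^{-2\gamma s})$. Since $\phi_+$ is bounded, $\phi(s)=\ell+O(e^{-2\gamma s})$ for a constant $\ell$. Put $\chi=\phi-\ell$.

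The derivative $k'$ is a marginal of $\p_nK$, so it is a finite measure without atoms. Hence $w\chi'=k'*\chi$ is continuous on $(0,\infty)$ and is $O(e^{-2\gamma s})$. Next, $(m*\chi)''=k*\chi-w\chi=0$ on $(0,\infty)$, and $m*\chi\to0$ at $+\infty$. So $m*\chi=0$ on $[0,\infty)$. At $s=0$ this reads $\ell=\int m\phi$. Now $m$ is an even probability density on $[-2,2]$, where $0\le\phi\le2$, and $0<\phi<2$ on $(-2,0)$. Therefore $0<\ell<2$.

If $\chi$ were constant on $(0,\infty)$, it would vanish there, and we would have
\[
\int_0^\infty k(s+r)(r-\ell)\dd r=0\qquad\text{for all }s>0 .
\]
Let $s_*$ be the right end of the support of $k$. For $\max(0,s_*-\ell)<s<s_*$ this integral is strictly negative, a contradiction.
\end{proof}

\section{Estimates for the local Stokes system}\label{app:local}

We use three published results. Pressures are normalized to have mean zero, and the data satisfy the usual flux condition.
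\begin{itemize}
\item[(S1)] (Bogovski\u\i; see \cite[Section III.3]{Galdi}.) Let $\Omega$ be Lipschitz and $j\in\{0,1\}$. Every $\eta\in H_0^j(\Omega)$ with mean zero is the divergence of some $z\in H_0^{j+1}(\Omega)$ with $\|z\|_{H^{j+1}}\le C\|\eta\|_{H^j}$.
\item[(S2)] (\cite[Chapter IV]{Galdi}, \cite{AG}.) Let $j=-1$ and $\Omega$ be Lipschitz, or let $j\in\{0,1\}$ and $\p\Omega$ be $C^{j+2}$. The Dirichlet problem for $\Delta z-\nabla q=h$, $\dv z=\eta$ has a unique solution, and
\[
\|z\|_{H^{j+2}}+\|q\|_{H^{j+1}}\le C\big(\|h\|_{H^j}+\|\eta\|_{H^{j+1}}+\|z\|_{H^{j+3/2}(\p\Omega)}\big).
\]
\item[(S3)] (\cite{FKV}; for all $n\ge2$ and arbitrary topology, \cite{MW}.) Let $\Omega$ be Lipschitz, $h=0$ and $\eta=0$. If the boundary values of $z$ lie in $H^1(\p\Omega)$, then the nontangential maximal functions of $\nabla z$ and $q$ have $L^2(\p\Omega)$ norm at most $C\|z\|_{H^1(\p\Omega)}$.
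\end{itemize}
Let $\Sigma_t=\{0<d<t\}$. Integration along the vertical lines of Lipschitz charts gives
\begin{equation}\label{eq:strip}
\|F\|_{\Sigma_t}\le C\sqrt t\,\|F\|_{H^1(\Omega)},\qquad\|z\|_{\Sigma_t}\le Ct\|\nabla z\|_{\Sigma_{Ct}}\quad(z\in H_0^1(\Omega)).
\end{equation}
The following bounds are of the kind used in \cite{KLS,Xu}.

\begin{lemma}\label{lem:local}
The solution of \eqref{eq:dual} satisfies, for all $t>0$,
\[
t^{-1}\|z\|_{\Sigma_t}+\|\nabla z\|_{\Sigma_t}+\|q\|_{\Sigma_t}+t\|\nabla^2z\|_{\{d>t\}}+t\|\nabla q\|_{\{d>t\}}\le C\sqrt t\,N .
\]
\end{lemma}

\begin{proof}
If $\p\Omega$ is $C^2$, this follows from (S2) and \eqref{eq:strip}. Now let $\Omega$ be Lipschitz and $\eta=0$. Let $(z_0,q_0)\in H^2\times H^1$ solve the Stokes system with force $h$ in a ball containing $\bar\Omega$, and adjust $q_0$ to have mean zero on $\Omega$. By \eqref{eq:strip}, $\nabla z_0$ and $q_0$ satisfy the claimed bounds. The difference $(z-z_0,q-q_0)$ solves the homogeneous system, and its boundary values have $H^1(\p\Omega)$ norm at most $CN$. Let $F=(\nabla(z-z_0),q-q_0)$.

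By (S3) for small $t$, and (S2) otherwise, $\|F\|_{\Sigma_t}\le C\sqrt t\,N$. The components of $F$ are biharmonic, so interior estimates give
\[
\|\nabla F\|_{\{t<d\le2t\}}\le Ct^{-1}\|F\|_{\Sigma_{4t}}\le Ct^{-1/2}N .
\]
Summing over $t,2t,4t,\dots$ bounds $\|\nabla F\|_{\{d>t\}}$ by $Ct^{-1/2}N$. The bound on $\|z\|_{\Sigma_t}$ follows from \eqref{eq:strip}.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{app:ex}

(a) The map $f\mapsto p_1$ is linear and bounded on $L^2$. In view of \eqref{eq:main3}, it suffices to find one $f$ with $p_1\ne0$. The field $g_0=\mathbf e_1-\nu_1\nu$ on $\p\Omega$ is $C^1$ and tangential. By the trace theorem there is $u_0\in H^2\cap H_0^1$ with $\p_\nu u_0=g_0$. Then $\dv u_0\in H_0^1(\Omega)$ has mean zero. Subtracting the $H_0^2$ field given by (S1), we obtain a divergence-free $u\in H^2\cap H_0^1$ with $\p_\nu u=g_0$. Take $f=\Delta u$.

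If $p_1=0$, then $u_1\cdot\mathbf e_1$ is harmonic with boundary values $1-\nu_1^2$. These are nonnegative and not identically zero, so $\int_\Omega u_1\cdot\mathbf e_1>0$. But $u_1$ is divergence free and tangential on $\p\Omega$, so $\int_\Omega u_1\cdot\nabla x_1=0$. This is a contradiction.

\smallskip
(b) We use the classical corner singularity (see \cite{Dauge}). In polar coordinates let $\Omega=\{0<r<1,\ |\vartheta|<\omega\}$ with $\pi/2<\omega<\pi$. The function $\sin2\lambda\omega+\lambda\sin2\omega$ is positive at $\lambda=\frac12$ and negative at $\lambda=\pi/(2\omega)$. Let $\lambda$ be a zero between these values, and put
\[
\Psi=r^{1+\lambda}\big[\cos((1-\lambda)\omega)\cos((1+\lambda)\vartheta)-\cos((1+\lambda)\omega)\cos((1-\lambda)\vartheta)\big].
\]
Then $\Psi$ and $\nabla\Psi$ vanish for $\vartheta=\pm\omega$, and
\[
\Delta\Psi=-4\lambda\cos((1+\lambda)\omega)\,r^{\lambda-1}\cos((1-\lambda)\vartheta).
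\]
The coefficient is nonzero. Otherwise $\p_\vartheta\Psi=0$ at $\vartheta=\omega$ would force $\cos((1-\lambda)\omega)=0$, although $0<(1-\lambda)\omega<\pi/2$. So $\nabla^\perp\Psi$ solves the homogeneous Stokes system, with a pressure $p_0$ that is a nonzero multiple of $r^{\lambda-1}\sin((1-\lambda)\vartheta)$.

Let $\psi(r)$ be smooth, equal to $1$ near $0$ and to $0$ for $r\ge\frac12$. Then $u=\nabla^\perp(\psi\Psi)$ and $p=\psi p_0$ solve \eqref{eq:stokes} with a smooth $f$. For small $t$ we have $\|p\|_{\Omega\cap B_t}=ct^\lambda$.

By Lemma \ref{lem:local} and Theorem \ref{thm:lip}, $\|p_\delta\|_{\Sigma_{3\delta}}\le C\sqrt\delta$. On $\Sigma_{3\delta}$ the function $u_\delta$ equals the error $e$ in \eqref{eq:Elip}, so $\|u_\delta\|_{\Sigma_{3\delta}}\le C\delta^{3/2}$ by \eqref{eq:hardy}. The second equation of \eqref{eq:nl} reads
\[
p_\delta(x)\int_\Omega\bar K_\delta(x-y)\dd y=\int_\Omega\bar K_\delta(x-y)p_\delta(y)\dd y-\dv Su_\delta(x).
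\]
The integral on the left is at least $c$. In the plane, $\|\bar K_\delta\|+\delta\|\nabla\bar K_\delta\|\le C\delta^{-1}$. Hence $|p_\delta|\le C\delta^{-1/2}$ on $\Omega\cap B_\delta$, and for $t\le\delta$,
\[
\|p-p_\delta\|_\Omega\ge ct^\lambda-Ct\delta^{-1/2}.
\]
Taking $t=\epsilon\delta^{1/(2-2\lambda)}$ with a small fixed $\epsilon$ gives $\|p-p_\delta\|_\Omega\ge c\,\delta^{\lambda/(2-2\lambda)}$. The exponent tends to $\frac12$ as $\omega\to\pi$.

\smallskip
(c) Choose $\varphi\in C_c^\infty(D)$ with $(\dv f,\varphi)_D\ne0$. Test the second equation of \eqref{eq:nl} with $\varphi$. Since $\dv u=0$, we obtain
\[
-(u_\delta-u,\nabla S\varphi)_D=(p_\delta,S\varphi-\varphi)_D .
\]
Here $\delta^{-2}(S\varphi-\varphi)\to c_*\Delta\varphi$ uniformly, with $c_*=\frac1{2n}\int|z|^2\bar K>0$. So $\delta^{-2}$ times the right side tends to $c_*(p,\Delta\varphi)_D=-c_*(\dv f,\varphi)_D\ne0$. Since $\|\nabla S\varphi\|\le\|\nabla\varphi\|$, the claim follows. \qed

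\end{document}
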